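\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator*{\Res}{Res}

\title{Differential equations for products of permutations\\ with restricted cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
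\maketitle

\begin{abstract}
We count transitive factorizations of the identity into $k$ permutations, in a fixed genus, when every factor has its own weights on cycle lengths. If the weights of the $i$th factor have a rational generating function of degree $d_i$, we prove that the counting series satisfies a polynomial differential equation. Its derivative is algebraic if $\sum_i(1-1/d_i)<2$, and this threshold is sharp. For instance, maps whose vertex degrees and face degrees both lie in prescribed finite sets have a differentially algebraic generating function.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about products of permutations in which the cycle types of all the factors are constrained. Here is a typical question: \emph{how often does a fixed-point-free involution, multiplied by a permutation whose cycles have length $3$, give a permutation whose cycles have length at most $7$, if the pair must be transitive and of genus $0$?} Equivalently, how many planar triangulations have maximum degree at most $7$? We prove that the generating function of these numbers satisfies a polynomial differential equation, and that the same is true for any bound and any genus. If ``at most $7$'' is replaced by ``at least $5$'', the generating function is even algebraic.\\

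The general problem is the following. A \emph{factorization} of size $n$ is a tuple $(\pi_1,\ldots,\pi_k)$ in $\mathfrak{S}_n^k$ such that $\pi_1\cdots\pi_k=1$. It is \emph{transitive} if the factors generate a transitive group. Its \emph{genus} $g$ is then defined by
$$\cyc(\pi_1)+\cdots+\cyc(\pi_k)=(k-2)n+2-2g,$$
where $\cyc$ is the number of cycles. Give a weight $p^{(i)}_j\in\CC$ to each cycle of length $j$ of $\pi_i$, and set
$$F_g(t)=\sum_{n\geq1}\frac{t^n}{n!}\sum_{(\pi_1,\ldots,\pi_k)}\ \prod_{i=1}^k\ \prod_{C\text{ cycle of }\pi_i}p^{(i)}_{\#C},$$
where the inner sum is over the transitive factorizations of size $n$ and genus $g$. For $k=3$ these are the generating functions of the connection coefficients of the symmetric group, restricted to transitive products and sorted by genus.

We say that the weights have \emph{degrees at most} $(d_1,\ldots,d_k)$, where $d_i\geq1$, if each series $P_i(x)=\sum_{j\geq1}p^{(i)}_jx^j$ is a quotient of two polynomials of degree at most $d_i$. This holds if the cycles of $\pi_i$ have length at most $d_i$, whatever their weights. The condition of having all cycle lengths in a given eventually periodic set is also expressed by a rational function $P_i$.

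\begin{theorem}\label{thm:main}
Let $k\geq2$, let $d_1,\ldots,d_k\geq 1$, and let $\chi=2-\sum_{i}(1-1/d_i)$.
\begin{compactitem}
\item[(i)] For all weights of degrees at most $(d_1,\ldots,d_k)$ and all $g\geq0$, the series $F_g$ is D-algebraic. The order of its differential equation is bounded in terms of $d_1,\ldots,d_k$ only.
\item[(ii)] If $\chi>0$, then for all such weights and all $g\geq 0$ the series $F_g'$ is algebraic.
\item[(iii)] If $\chi\leq0$, then there are polynomials $P_i$ of degree at most $d_i$ for which $F_0$ is not D-finite. In particular $F_0'$ is not algebraic.
\end{compactitem}
\end{theorem}

The condition $\chi>0$ means that the degrees $d_i>1$ either are at most two in number, or form one of the triples $(2,2,d)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. The algebraic cases thus correspond to the Dynkin diagrams of types $A$, $D$, $E_6$, $E_7$ and $E_8$.\\

Most exact results on such products belong to one of two families. In the first, one factor is a long cycle. This is the setting in which Bernardi, Du, Morales and Stanley \cite{BDMS} computed separation probabilities, starting from a formula for colored factorizations \cite{MV}; see \cite{FR,De} for other products of two cycles. In the second, the cycle types of two factors are recorded, and the other factors are weighted only by their number of cycles. This is the type $A$ case of Theorem~\ref{thm:main}. It is governed by the Toda hierarchy \cite{Ok}, and algebraicity is known there \cite{BMS,BCCG}.

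Recording a third cycle type takes us out of both families. For maps, it gives the \emph{dually weighted} model of Di Francesco and Itzykson \cite{DI}. Kazakov, Staudacher and Wynter \cite{KSW1,KSW2} studied this model by saddle point methods and solved special cases in terms of elliptic functions. Particular classes have also been counted rigorously. Examples are non-separable triangulations with lower bound $3$, $4$ or $5$ on the degrees, which are algebraic \cite{Be}, and planar triangulations of maximum degree $6$, which lead to modular forms \cite{ES}. We know of no earlier general result on the nature of $F_g$ when three of the $d_i$ exceed $1$. A comparable statement for another model is the D-algebraicity of the Potts model on planar maps \cite{BBM}.\\

As in \cite{BDMS}, we begin by coloring the cycles. We then rewrite the colored series as a sum over tuples of integer partitions, indexed by the vertices of a tree with $k$ branches. This sum turns out to be the partition function of a quiver gauge theory, which lets us borrow several tools. Lemma~\ref{lem:box} is a form of an identity of Nekrasov--Okounkov and Carlsson--Okounkov \cite{NO,CO}, and Lemma~\ref{lem:loop} is Nekrasov's equation \cite{Ne}. The Weyl group invariants of Section~\ref{subsec:algebraic} are those of Nekrasov and Pestun \cite{NP}. The use of isomonodromic deformations is modeled on the theory of Frobenius manifolds \cite{Du}, and the induction of Section~\ref{sec:genus} is a variant of topological recursion \cite{BEO}. Trees of the same shape are attached to sums of products of symmetric functions in \cite{HLR}, and the sign of $\chi$ plays a similar role for a different matrix model in \cite{BE}. We prove all that we need from these works.

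\medskip
\noindent{\bf Outline.}
Section~\ref{sec:strategy} reduces the problem to a system of functional equations. In Section~\ref{sec:results} we turn this system into explicit differential equations and prove Theorem~\ref{thm:main} in genus $0$. Higher genera are treated in Section~\ref{sec:genus}. Section~\ref{sec:maps} gives the consequences for maps, and Section~\ref{sec:conclusion} lists what remains open.

\medskip
\noindent{\bf Notation.}
A series $F(t)$ is \emph{D-algebraic} if $Q(t,F,F',\ldots,F^{(r)})=0$ for a nonzero polynomial $Q$. It is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients.

For an integer partition $\theta$, we write $|\theta|$ for its size and $H_\theta$ for the product of its hook lengths. The content $\ct(\square)$ of a box is its column index minus its row index. For symmetric functions we follow \cite{EC2}, and $f[M]$ is the value of $f$ when every power sum is set to $M$. We use the rising factorial $M^{\overline{a}}=M(M+1)\cdots(M+a-1)$. The standard basis vectors are denoted by $e_w$. A formal series with coefficients in $\CC(z)$ \emph{has no pole at} $c$ if none of its coefficients has a pole at $c$.

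\section{Strategy}\label{sec:strategy}
We first show that generic colored weights suffice. We then express $F_g$ as a sum over tuples of partitions. Adding a box to one of the partitions gives the functional equations of Proposition~\ref{prop:planar}, on which Section~\ref{sec:results} is based.\\

Write $P_i=N_i/Q_i$ with $N_i(0)=0$ and $Q_i(0)=1$, and let $\mathbf a$ be the list of the $2\sum_id_i$ other coefficients of these polynomials. Then $F_g$ belongs to $\QQ[\mathbf a][[t]]$.

\begin{lemma}\label{lem:generic}
Let $F\in\QQ[\mathbf a][[t]]$, and consider finitely many monomials in $t,F,F',\ldots$ Suppose that they are linearly dependent over $\CC$ for one value of $\mathbf a$ whose coordinates are algebraically independent over $\QQ$. Then they are linearly dependent over $\QQ(\mathbf a)$, and they are linearly dependent over $\CC$ for every value of $\mathbf a$.
\end{lemma}
\begin{proof}
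Form the matrix with one column for each monomial, listing its coefficients. Linear dependence means that all maximal minors vanish. These minors belong to $\QQ[\mathbf a]$, so the hypothesis makes them identically zero.
\end{proof}

It is therefore enough to prove (i) and (ii) for one generic choice of weights. We take
\begin{equation}\label{eq:colored}
p^{(i)}_j=\sum_{a=1}^{d_i}m_{i,a}\,x_{i,a}^{\,j},
\end{equation}
where the complex numbers $m_{i,a},x_{i,a}$ are algebraically independent over $\QQ$. This amounts to coloring the cycles of $\pi_i$ with $d_i$ colors. By partial fraction decomposition, almost every $\mathbf a$ arises from weights of the form \eqref{eq:colored}, so the coordinates of our $\mathbf a$ are algebraically independent. We remain free to make the ratios $x_{i,a+1}/x_{i,a}$ as small as we like.

We also assume that $d_k=1$ and $\chi\neq0$. Indeed, appending a factor with $P(x)=x$ changes neither $F_g$ nor $\chi$. And if $\chi=0$, part (i) follows from the case where $d_1$ is increased by one.

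\begin{definition}
Consider the tree with a root $0$ and, for $1\leq i\leq k$, a branch $(i,0),(i,1),\ldots,(i,d_i)$, where $(i,0)=0$. Adjacency is denoted by $\sim$. Let $L$ be the set of \emph{leaves} $(i,d_i)$, and let $V$ be the set of the other vertices, called \emph{inner}. The leaf $(k,1)$ is adjacent to the root and is denoted by $*$. We set
$$c_{(i,a)}=-(m_{i,1}+\cdots+m_{i,a}),\qquad q_0=t\prod_{i}x_{i,1},\qquad q_{(i,a)}=\frac{x_{i,a+1}}{x_{i,a}}\quad(0<a<d_i).$$
\end{definition}

The numbers $c_w$ are distinct, and $c_0=0$. In this section we regard $q=(q_v)_{v\in V}$ as formal variables. For partitions $\theta,\eta$ we define
$$E_M(\theta,\eta)=\sum_\kappa s_{\theta/\kappa}[M]\,s_{\eta/\kappa}[-M].$$
A \emph{configuration} $\bth$ assigns a partition $\theta_w$ to each vertex $w$, with $\theta_w=\emptyset$ on the leaves. With one more variable $\hbar$, its weight is
$$\wt(\bth)=\big(\hbar^{|\theta_0|}H_{\theta_0}\big)^{k-2}\prod_{v\in V}q_v^{|\theta_v|}\prod_{i=1}^k\prod_{a=1}^{d_i}E_{m_{i,a}/\hbar}\big(\theta_{(i,a-1)},\theta_{(i,a)}\big).$$

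\begin{proposition}\label{prop:tree}
The series $\mF=\hbar^2\log\sum_{\bth}\wt(\bth)$ satisfies $q_0\,\partial_{q_0}\mF=\sum_{g\geq0}\hbar^{2g}\,tF_g'(t)$.
\end{proposition}
\begin{proof}
The Frobenius formula \cite{LZ} and the exponential formula give
$$\exp\sum_{g\geq0}\hbar^{2g-2}F_g=\sum_\theta t^{|\theta|}\big(\hbar^{|\theta|}H_\theta\big)^{k-2}\prod_{i=1}^ks_\theta\big(p^{(i)}/\hbar\big),$$
where the Schur functions are written in terms of power sums. Fix $i$, and write $d=d_i$, $x_a=x_{i,a}$, $M_a=m_{i,a}/\hbar$. Consider the operator on symmetric functions that substitutes $p_j-M_ax_a^{-j}$ for each $p_j$, and then multiplies by $\exp(M_a\sum_jx_a^jp_j/j)$. It sends $s_\eta$ to $\sum_\theta x_a^{|\theta|-|\eta|}E_{M_a}(\theta,\eta)s_\theta$. Applying these operators to $1$, in the order $a=d,\ldots,1$, gives
$$\prod_{a<b}(1-x_b/x_a)^{M_aM_b}\,\exp\sum_j\frac{p_j\,p^{(i)}_j}{j\hbar}.$$
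By the Cauchy identity, the coefficient of $s_{\theta}$ yields
$$\prod_{a<b}(1-x_b/x_a)^{M_aM_b}\,s_\theta\big(p^{(i)}/\hbar\big)=x_1^{|\theta|}\sum_{\eta_1,\ldots,\eta_{d-1}}\ \prod_{a=1}^{d-1}(x_{a+1}/x_a)^{|\eta_a|}\prod_{a=1}^dE_{M_a}(\eta_{a-1},\eta_a),$$
where $\eta_0=\theta$ and $\eta_d=\emptyset$. Hence $\sum_{\bth}\wt(\bth)$ is the product of $\exp\sum_g\hbar^{2g-2}F_g$ and a series that does not involve $q_0$.
\end{proof}

The advantage of this expression is that its terms change in a simple way when a box is added. Let
$$y_\theta(z)=z\prod_{\square\in\theta}\Big(1-\frac1{(z-\ct(\square))^2}\Big).$$
It is classical \cite{Ke} that the zeros and poles of $y_\theta$ are simple, and are respectively the contents of the boxes that can be added to $\theta$ and removed from $\theta$.

\begin{lemma}\label{lem:box}
If $\theta^+$ is obtained from $\theta$ by adding a box of content $c$, then
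$$y_\theta'(c)=-\Res_{z=c}y_{\theta^+}(z)=\frac{H_{\theta^+}}{H_\theta}\qquad\text{and}\qquad H_{\theta^+}E_M(\theta^+,\eta)=y_\eta(c+M)\,H_\theta E_M(\theta,\eta).$$
\end{lemma}
\begin{proof}
Take $n$ large, and let $a_i=\theta_i-i+n$ and $b_i=\eta_i-i+n$ for $1\leq i\leq n$. Then
$$\frac1{H_\theta}=\frac{\prod_{i<j}(a_i-a_j)}{\prod_ia_i!},\qquad y_\theta(z)=(z+n)\prod_i\frac{z+n-a_i-1}{z+n-a_i}.$$
Adding the box increases one $a_i$ from $c+n-1$ to $c+n$, and the first claim follows.

The Jacobi--Trudi and Cauchy--Binet formulas give $E_M(\theta,\eta)=\det(\mathsf K(a_i,b_j))$, where
$$\mathsf K(a,b)=\sum_{l\geq0}h_{a-l}[M]\,h_{b-l}[-M]=-\frac{M^{\overline{a+1}}\,(-M)^{\overline{b+1}}}{a!\,b!\,M\,(M+a-b)}.$$
The last equality holds because both sides vanish when $a$ or $b$ is $-1$, and both satisfy $\mathsf K(a,b)-\mathsf K(a-1,b-1)=h_a[M]h_b[-M]$. By Cauchy's determinant, $H_\theta H_\eta E_M(\theta,\eta)$ equals
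$$\prod_iM^{\overline{a_i+1}}\ \prod_j(-M)^{\overline{b_j+1}}\ \prod_{i,j}(M+a_i-b_j)^{-1}$$
times a factor depending only on $M$ and $n$. Increasing $a_i$ by one multiplies this by $y_\eta(c+M)$.
\end{proof}

We place each box of $\theta_w$ at the point $\xi_\square=c_w+\hbar\ct(\square)$, and we set
$$Y_w(z)=(z-c_w)\prod_{\square\in\theta_w}\Big(1-\frac{\hbar^2}{(z-\xi_\square)^2}\Big)=\hbar\,y_{\theta_w}\Big(\frac{z-c_w}{\hbar}\Big).$$
Note that $E_M(\theta,\eta)=E_{-M}(\eta,\theta)$, that the root has $k$ neighbors, and that the other inner vertices have two. So Lemma~\ref{lem:box} gives the following rule: adding a box at $\xi$ to $\theta_v$ multiplies $\wt(\bth)$ by
\begin{equation}\label{eq:rule}
\frac{q_v}{\hbar^2}\,\frac{H_{\theta_v}^2}{H_{\theta_v^+}^2}\prod_{w\sim v}Y_w(\xi).
\end{equation}
More generally, given power series $\varphi_v(z)$ in $z-c_v$, we let $\wt_\varphi(\bth)=\wt(\bth)\prod_{v\in V}\prod_{\square\in\theta_v}\varphi_v(\xi_\square)$. All these quantities are expanded in powers of $\hbar$.

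\begin{lemma}\label{lem:loop}
Fix an inner vertex $v$ and the partitions $\theta_w$ for $w\neq v$. Then the series
$$\sum_{\theta_v}\wt_\varphi(\bth)\Big(Y_v(z)+\varphi_v(z)\,q_v\frac{\prod_{w\sim v}Y_w(z)}{Y_v(z)}\Big)$$
has no pole at $z=c_v$.
\end{lemma}
\begin{proof}
The polar part of each coefficient involves finitely many coefficients of the $\varphi_w$, so we may assume that these are polynomials. Fix a degree in $q_v$ and a small complex value of $\hbar$. The poles near $c_v$ are simple, and each pair $(\theta_v,\theta_v^+)$ produces two of them at the same point $\xi$. One comes from $Y_v$ evaluated on $\theta_v^+$, which has residue $-\hbar^2H_{\theta_v^+}/H_{\theta_v}$. The other comes from $1/Y_v$ evaluated on $\theta_v$, which has residue $H_{\theta_v}/H_{\theta_v^+}$. By \eqref{eq:rule} they cancel. The sum is thus holomorphic on a disc around $c_v$ that does not depend on $\hbar$, and so are the coefficients of its expansion in $\hbar$.
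\end{proof}

We write $\langle O\rangle=\sum_{\bth}\wt(\bth)O(\bth)/\sum_{\bth}\wt(\bth)$, and $\Pi_v$ for the operator that extracts the polar part at $c_v$. Let
$$\Lambda_w(z)=\log\frac{Y_w(z)}{z-c_w}=\sum_{\square\in\theta_w}\omega(z-\xi_\square),\qquad\text{where}\quad\omega(z)=\log\Big(1-\frac{\hbar^2}{z^2}\Big).$$

\begin{proposition}\label{prop:planar}
The joint cumulant of $\Lambda_{v_1}(z_1),\ldots,\Lambda_{v_m}(z_m)$ is $\hbar^{2m-2}$ times a power series in $\hbar^2$. The limits $X_w=\lim_{\hbar\to0}\langle Y_w\rangle$ exist and satisfy
\begin{equation}\label{eq:planar}
X_v=z-c_v-q_v\,\Pi_v\Big(\frac{\prod_{w\sim v}X_w}{X_v}\Big)\quad(v\in V),\qquad X_f=z-c_f\quad(f\in L).
\end{equation}
Moreover $X_0(z)=z-tF_0'(t)/z+O(z^{-2})$ at infinity.
\end{proposition}
\begin{proof}
Take $\varphi_v=\exp\sum_{j\geq0}\tau_{v,j}(z-c_v)^j$ with indeterminates $\tau_{v,j}$, and define $\mF(\tau)$ and $\langle\cdot\rangle_\tau$ using $\wt_\varphi$. Let $O$ be the exponential of a linear combination of terms $\Lambda_w(z)$. Since $\omega$ is divisible by $\hbar^2$, multiplying the weights by $O$ amounts to replacing $\tau$ by $\tau+\hbar^2\sigma$. Here $\sigma$ is a power series in $\hbar$ that depends linearly on $\log O$. Thus
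\begin{equation}\label{eq:shift}
\log\langle O\rangle_\tau=\hbar^{-2}\big(\mF(\tau+\hbar^2\sigma)-\mF(\tau)\big).
\end{equation}

We claim that $\mF(\tau)$ contains no negative power of $\hbar$. The residue of $Y_v$ at $c_v$ is $-\hbar^2|\theta_v|$, so Lemma~\ref{lem:loop} gives
$$q_v\,\partial_{q_v}\mF(\tau)=q_v\Res_{z=c_v}\varphi_v(z)\Big\langle\frac{\prod_{w\sim v}Y_w(z)}{Y_v(z)}\Big\rangle_\tau.$$
Suppose that the claim holds in total degree less than $n$ in $q$. By \eqref{eq:shift}, the right-hand side contains no negative power of $\hbar$ in degree $n$. Summing over $v$ proves the claim in degree $n$.

Now set $\tau=0$. Taylor's formula in \eqref{eq:shift} shows that cumulants of order $m$ are divisible by $\hbar^{2m-2}$. They are even in $\hbar$, because conjugating all the partitions and changing the sign of $\hbar$ preserves the $Y_w$ and the rule \eqref{eq:rule}. In particular, the limit of $\langle\cdot\rangle$ is multiplicative on Laurent monomials in the $Y_w(z)$. Lemma~\ref{lem:loop} with $\varphi_w=1$ then gives \eqref{eq:planar}, since $Y_v=z-c_v+\Pi_vY_v$. The last assertion follows from Proposition~\ref{prop:tree}.
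\end{proof}

The system \eqref{eq:planar} determines the series $X_v$ degree by degree in $q$. It makes sense for any distinct values of the $c_w$, and we shall differentiate with respect to them.

\section{Main results}\label{sec:results}
We now solve \eqref{eq:planar}. We fix small nonzero values of the $q_v$ for $v\neq0$, and let $t$ range over a small disc that is close to $0$ but does not contain it. A dot denotes the derivative with respect to $s=\log q_0$, which is the operator $t\,\partial_t$. Vectors and matrices are indexed by $V\cup L$, and $\mathbf 1_V=\sum_{v\in V}e_v$.

\begin{theorem}\label{thm:system}
There are $2\#V$ distinct holomorphic functions $u$ of $t$, grouped in pairs $\{u,\bar u\}$, together with holomorphic matrices $A_u$, row vectors $\gamma_u$ and column vectors $\rho_f$ for $f\in L$, such that
\begin{align}
\dot u&=-\frac{\gamma_u\,e_*}{\gamma_u\,r(u)},\qquad\text{where}\quad r(z)=\mathbf 1_V+\sum_{f\in L}\frac{\rho_f}{z-c_f}\quad\text{and}\quad\gamma_u\,r(u)\neq0,\label{eq:u}\\
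\dot A_u&=\sum_{u'\neq u}\frac{\dot u-\dot u'}{u-u'}\,[A_u,A_{u'}],\label{eq:A}\\
\dot\gamma_u&=\frac{\dot u-\dot{\bar u}}{2(u-\bar u)}\,\gamma_u+\sum_{u'\neq u}\frac{\dot u-\dot u'}{u-u'}\,\gamma_uA_{u'},\label{eq:gamma}\\
\dot\rho_f&=\sum_u\frac{\dot u}{c_f-u}\,A_u\rho_f.\label{eq:rho}
\end{align}
Moreover,
\begin{equation}\label{eq:F}
\ddot F_0=\frac12\sum_uu\,(A_u)_{0,*}.
\end{equation}
\end{theorem}

Equations \eqref{eq:A} are the Schlesinger equations. Let $K$ be the field generated over $\CC$ by $t$, the functions $u$, and the entries of the $A_u$, $\gamma_u$ and $\rho_f$. Theorem~\ref{thm:system} says that $K$ is stable under differentiation and contains $\ddot F_0$. Its transcendence degree is at most the number $N$ of these generators, so any $N+1$ successive derivatives of an element of $K$ are algebraically dependent. Together with Lemma~\ref{lem:generic}, this proves Theorem~\ref{thm:main}(i) for $g=0$.

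\subsection{Case of arbitrary degrees}\label{subsec:system}
We prove Theorem~\ref{thm:system} by constructing a matrix whose monodromy in $z$ does not depend on $t$.

Choose $\delta>0$ such that the closed discs of radius $2\delta$ centered at the $c_w$ are disjoint, and let $D_w$ be the open disc of radius $\delta$. Let $\mH_v$ be the Banach space of series $\sum_{j\geq1}\alpha_j(z-c_v)^{-j}$ with norm $\sum_j|\alpha_j|\delta^{-j}$. The operator $\Pi_v$ extends to the projection onto $\mH_v$ of the algebra of absolutely convergent Laurent series on the circle $\partial D_v$. Equation \eqref{eq:planar} is then an analytic fixed point equation for $(X_v-z+c_v)_v\in\prod_v\mH_v$, whose right-hand side vanishes at $q=0$. By the implicit function theorem, its formal solution converges for small $q$, and depends analytically on $q$ and on the $c_w$. So $X_v$ is holomorphic and nonzero outside $D_v$, and $\log X_v=\log(z-c_v)+O(z^{-2})$ at infinity.

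For $v\in V$ we set
$$B_v=q_v\prod_{w\sim v}X_w,\qquad S_v=X_v+\frac{B_v}{X_v}.$$
The function $B_v$ is holomorphic, nonzero and $O(q_v)$ on $D_v$. By \eqref{eq:planar}, $S_v$ extends holomorphically to $D_v$, where $S_v=z-c_v+O(q)$. By Rouch\'e's theorem, each of the functions $S_v\pm2\sqrt{B_v}$ has exactly one zero in $D_v$, and it is simple. These two zeros are distinct since $B_v\neq0$. We call them the \emph{endpoints} $u,\bar u$ of $v$, and we denote by $I_v$ the segment joining them. Let
$$\Delta_v=(z-u)(z-\bar u),\qquad\zeta_v=\frac{S_v}{2\sqrt{B_v}},$$
with $\sqrt{\Delta_v}\sim z$ at infinity. Then $\zeta_v^2-1$ is the product of $\Delta_v$ and a nonvanishing holomorphic function on $D_v$. The formula $X_v=\sqrt{B_v}\,\big(\zeta_v+\sqrt{\zeta_v^2-1}\big)$ extends $X_v$ to a nonvanishing holomorphic function on $\CC\setminus I_v$.

Let $J_v=\log(X_v/\sqrt{B_v})$, so that $\cosh J_v=\zeta_v$. If $\partial$ is the derivative with respect to $z$ or to any parameter, then
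\begin{equation}\label{eq:dJ}
\sqrt{\Delta_v}\;\partial J_v=\frac{\sqrt{\Delta_v}}{\sqrt{\zeta_v^2-1}}\;\partial\zeta_v\quad\text{is holomorphic on }D_v.
\end{equation}
Define the linear form $\ell_v\psi=\psi_v-\frac12\sum_{w\sim v}\psi_w$. With $\log X=(\log X_w)_{w\in V\cup L}$, we have $J_v=\ell_v\log X-\frac12\log q_v$.

\begin{definition}
Let $\Psi(z)$ be the square matrix whose column of index $w\in V$ is $-\partial_{c_w}\log X$, and whose column of index $f\in L$ is $e_f+q_v\partial_{q_v}\log X$, where $v$ is the neighbor of $f$.
\end{definition}

This matrix is holomorphic outside the segments $I_v$. Listing $V$ before $L$, it has the block form
\begin{equation}\label{eq:block}
\Psi=\begin{pmatrix}\Psi_\circ&\Psi_\bullet\\0&\mathrm{Id}\end{pmatrix},\qquad\Psi_\circ=\frac{\mathrm{Id}}{z}+O(z^{-2}),\qquad\Psi_\bullet=\frac{\Xi}{z^2}+O(z^{-3}),
\end{equation}
and $\Xi_{0,*}=-\ddot F_0$ by Proposition~\ref{prop:planar}. Up to sign, every entry of the row $\ell_v\Psi$ is a derivative of $J_v$. So by \eqref{eq:dJ}, the row vector
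$$\gamma(z)=\sqrt{\Delta_v}\;\ell_v\Psi(z)$$
is holomorphic on $D_v$. Let $G_v$ be the matrix obtained from $\Psi$ by replacing row $v$ with $\gamma$. It is holomorphic on $D_v$.

\begin{lemma}\label{lem:fuchs}
The matrix $\Psi$ is invertible outside the segments, and $G_v$ is invertible on $D_v$. For an endpoint $u$ of $v$, let $\gamma_u=\gamma(u)$ and $A_u=-\frac12G_v(u)^{-1}e_v\gamma_u$. Then $\partial_z\Psi=\Psi\mA$ and $\dot\Psi=\Psi\mB$, where
$$\mA(z)=\sum_u\frac{A_u}{z-u},\qquad\mB(z)=-\sum_u\frac{\dot u\,A_u}{z-u}.$$
\end{lemma}
\begin{proof}
Since $\det G_v=\sqrt{\Delta_v}\det\Psi$, the function $\det\Psi\cdot\prod_v\sqrt{\Delta_v}$ is entire. It tends to $1$ at infinity by \eqref{eq:block}, hence equals $1$. This gives the invertibility.

On $D_v$, one recovers $\Psi$ from $G_v$ by dividing row $v$ by $\sqrt{\Delta_v}$ and then multiplying on the left by a constant matrix. Therefore, for $\partial=\partial_z$ or $\partial_s$,
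$$\Psi^{-1}\partial\Psi=G_v^{-1}\partial G_v-\frac{\partial\Delta_v}{2\Delta_v}\,G_v^{-1}e_v\,\gamma.$$
So $\Psi^{-1}\partial\Psi$ is meromorphic on $\CC$. Its only poles are simple poles at the endpoints, with residues $A_u$ for $\partial_z$ and $-\dot uA_u$ for $\partial_s$. It vanishes at infinity by \eqref{eq:block}.
\end{proof}

We can now check the five equations of Theorem~\ref{thm:system}. Comparing the mixed derivatives of $\Psi$ gives $\dot\mA-\partial_z\mB=[\mA,\mB]$, and the residue of this identity at $u$ is \eqref{eq:A}. On $D_v$ we have
\begin{equation}\label{eq:gammaODE}
\partial_z\gamma=\gamma\Big(\mA+\frac{\partial_z\Delta_v}{2\Delta_v}\Big),\qquad\partial_s\gamma=\gamma\Big(\mB+\frac{\partial_s\Delta_v}{2\Delta_v}\Big).
\end{equation}
Evaluating $(\partial_s+\dot u\,\partial_z)\gamma$ at $z=u$ gives \eqref{eq:gamma}.

Next, consider the vector $r=\Psi^{-1}\partial_z\log X$. By \eqref{eq:dJ}, on $D_v$ it is the product of $G_v^{-1}$ and a holomorphic vector. It has a simple pole at each $c_f$, with residue $\rho_f:=\Psi(c_f)^{-1}e_f$, and it tends to $\mathbf 1_V$ at infinity. It is thus the rational function appearing in \eqref{eq:u}. Differentiating $\rho_f$ gives $\dot\rho_f=-\mB(c_f)\rho_f$, which is \eqref{eq:rho}.

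By construction,
\begin{equation}\label{eq:gammar}
\gamma\,e_*=\sqrt{\Delta_v}\;\partial_sJ_v,\qquad\gamma\,r=\sqrt{\Delta_v}\;\partial_zJ_v.
\end{equation}
The endpoint $u$ is a simple root of $\zeta_v=\pm1$. Hence $\partial_z\zeta_v(u)\neq0$ and $\dot u=-\partial_s\zeta_v(u)/\partial_z\zeta_v(u)$. In view of \eqref{eq:dJ} and \eqref{eq:gammar}, this is \eqref{eq:u}.

Finally, the upper right block of $\mA$ is $\Psi_\circ^{-1}\partial_z\Psi_\bullet=-2\,\Xi z^{-2}+O(z^{-3})$. Its entry $(0,*)$ gives \eqref{eq:F}, and Theorem~\ref{thm:system} is proved.\hfill$\square$

\subsection{Case $\chi>0$}\label{subsec:algebraic}
When $\chi>0$, the tree induced on $V$ is a Dynkin diagram of type $A$, $D$ or $E$, and its Weyl group is finite. We combine this with the following case of the nested Artin approximation theorem, due to Popescu \cite[Theorem 1.4]{Po}. Its relevance to equations with a catalytic variable was pointed out in \cite{BMJ}.

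\begin{quote}
Let $\KK$ be a field of characteristic $0$. Suppose that a finite system of polynomial equations over $\KK[\epsilon,y]$ has a solution in which some specified unknowns belong to $\KK[[\epsilon]]$ and the others to $\KK[[\epsilon,y]]$. Then it has such a solution consisting of algebraic series.
\end{quote}

\begin{proposition}\label{prop:algebraic}
If $\chi>0$, then the series $X_v$ are algebraic over the field generated by $z$, the $c_w$ and the $q_w$. Consequently, $tF_0'$ and all the elements of $K$ are algebraic over $\CC(t)$.
\end{proposition}
\begin{proof}
Let $\alpha_w$ and $\varpi_w$, for $w\in V$, be the simple roots and the fundamental weights. Fix $v\in V$. Every weight $\mu$ in the Weyl orbit of $\varpi_v$ can be written $\varpi_v-\sum_wn_w\alpha_w$ with integers $n_w\geq0$. We define
$$M_\mu=X_v\prod_{w\in V}\big(B_w/X_w^2\big)^{n_w},\qquad T_v=\sum_\mu M_\mu.$$
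The exponent of $X_w$ in $M_\mu$ is $j=(\mu,\alpha_w)$, and the simple reflection at $w$ sends $\mu$ to $\mu-j\alpha_w$. If $j=0$, then $M_\mu$ has no pole at $c_w$. If $j>0$, then
$$M_\mu+M_{\mu-j\alpha_w}=\frac{M_\mu}{X_w^j}\Big(X_w^j+(B_w/X_w)^j\Big).$$
The first factor does not involve $X_w$, and the second is a polynomial in $S_w$ and $B_w$. So this sum has no pole at $c_w$ either. The series $X_f$ attached to the leaves occur only with nonnegative exponents. It follows that every coefficient of $T_v$, as a series in $q$, is a polynomial in $z$. The degrees of these polynomials are bounded by some integer $n$, because $X_w^{\pm1}=O(z^{\pm1})$ and the orbit is finite.

Let $\KK$ be the field of rational functions over $\QQ$ in the $c_w$ and the $q_w$. Replace each $q_w$ by $\epsilon q_w$, put $y=1/z$, and write
$$X_v=y^{-1}-c_v+yZ_v,\qquad T_v=\sum_{j=0}^nT_{v,j}\,y^{-j},$$
with $Z_v\in\KK[[\epsilon,y]]$ and $T_{v,j}\in\KK[[\epsilon]]$. Multiplied by powers of $y$ and of the units $yX_w$, the identities $T_v=\sum_\mu M_\mu$ form a polynomial system in these unknowns.

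This system has only one solution of this kind. Indeed $M_{\varpi_v}=X_v$, and all the other $M_\mu$ are divisible by $\epsilon$. So each coefficient in $\epsilon$ of $yZ_v-\sum_jT_{v,j}y^{-j}$ is determined by the coefficients of lower order of the unknowns. Separating positive and nonpositive powers of $y$ then determines the corresponding coefficients of $Z_v$ and of the $T_{v,j}$. By Popescu's theorem, the solution is algebraic. Substituting $q_w/\epsilon$ for $q_w$ removes $\epsilon$ and gives the first assertion.

The derivatives of $\log X_v$ are then algebraic as well. Our values of the $c_w$ for $w\neq0$ and of the $q_v$ for $v\neq0$ are algebraically independent, and $c_0$ can be set to $0$ by translating $z$ and all the $c_w$. Hence the $X_v$ and the entries of $\Psi$ are algebraic functions of $(z,t)$. The endpoints are branch points of the $X_v$, so they are algebraic in $t$. The remaining generators of $K$, and $tF_0'$, are coefficients of local expansions of algebraic functions of $(z,t)$ at $z=u$, $c_f$ or $\infty$. They are therefore algebraic.
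\end{proof}

By Lemma~\ref{lem:generic}, this proves Theorem~\ref{thm:main}(ii) for $g=0$.

\subsection{Case $\chi\leq0$}
We now prove Theorem~\ref{thm:main}(iii), without the normalizations of Section~\ref{sec:strategy}. Since $\chi\leq0$, there are integers $b_i\leq d_i$ such that those larger than $1$ form, up to order, one of the lists
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
Take $P_i=x^{b_i}+a_ix$ if $b_i>1$ and $P_i=x$ otherwise, with algebraically independent numbers $a_i$. Suppose that $F_0$ is D-finite. By Lemma~\ref{lem:generic}, it satisfies a linear differential equation over $\QQ(\mathbf a)[t]$, where $\mathbf a=(a_i)$. Differentiating this equation with respect to $a_i$ shows that $\partial_{a_i}F_0$ satisfies one too. We differentiate once in each $a_i$, and then set $\mathbf a=0$ using Lemma~\ref{lem:generic}. This yields a D-finite series $\sum_n\nu_nt^n$. Here $n!\,\nu_n$ counts the transitive factorizations of genus $0$ in which, for $b_i>1$, the factor $\pi_i$ has one fixed point and otherwise only cycles of length $b_i$, while $\pi_i=1$ for $b_i=1$.

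Let $b=\max_ib_i$. The group $\langle g_1,\ldots,g_k\mid g_i^{b_i}=g_1\cdots g_k=1\rangle$ is a crystallographic group $\mathbb L\rtimes\langle g_{i_0}\rangle$, where $\mathbb L$ is a lattice of translations of the plane and $g_{i_0}$ is a rotation of order $b$. Our factorizations are transitive actions of this group, and they exist only if $n\equiv1\pmod b$. The stabilizer of the fixed point of $\pi_{i_0}$ is $\mathbb L'\rtimes\langle g_{i_0}\rangle$, for a sublattice $\mathbb L'$ of index $n$ invariant under $g_{i_0}$.

Conversely, take such a sublattice, with $n\equiv1\pmod b$. If $R$ is the linear part of a nontrivial rotation of the group, the prime factors of $\det(1-R)$ divide $b$. So each nontrivial rotation has exactly one fixed point on $\mathbb L/\mathbb L'$. The $\pi_i$ therefore have the required cycle types, and counting their cycles gives genus $0$. Hence, for $n\equiv 1\pmod b$, the number $\nu_n$ counts the invariant sublattices of index $n$. For a prime $p\equiv1\pmod{12}$ this gives
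$$(\nu_p,\nu_{p^2})=\begin{cases}(p+1,\ p^2+p+1)&\text{if }b=2,\\(2,\ 3)&\text{if }b>2,\end{cases}$$
since in the second case the sublattices are the ideals of the Gaussian or Eisenstein integers.

The $\nu_n$ are integers of polynomial growth, and a D-finite function has finitely many singularities. By the P\'olya--Carlson theorem \cite{Ca}, the series is rational, and so $\nu_n$ is eventually a quasi-polynomial. Let $N$ be a multiple of $12$ and of its period. By Dirichlet's theorem on primes, $\nu_n$ must equal $n+1$ (if $b=2$) or $2$ (if $b>2$) for all large $n\equiv1\pmod N$. Taking $n=p^2$ gives a contradiction.\hfill$\square$

\section{Adding handles}\label{sec:genus}
We return to the setting of Theorem~\ref{thm:system} and show that the field $K$ contains the series of all higher genera.

\begin{theorem}\label{thm:genus}
Let $g\geq1$. If the $q_v$ are small enough, then $tF_g'$ belongs to $K$.
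\end{theorem}

Together with Lemma~\ref{lem:generic} and Proposition~\ref{prop:algebraic}, this completes the proof of Theorem~\ref{thm:main}. The bound on the order does not depend on $g$, because the number of generators of $K$ does not.

In this section vectors are indexed by $V$, with zero entries at the leaves. We write $\Psi$, $G_v$, $\gamma$ and $\mA$ for the blocks indexed by $V$, except in the product $\gamma r$, which keeps its meaning from \eqref{eq:gammar}. By \eqref{eq:block} we still have $\partial_z\Psi=\Psi\mA$. Let $C$ be the Cartan matrix of $V$, with entries $2$ on the diagonal and $-1$ at adjacent vertices, so that $\ell_v=\frac12e_v^TC$. It is invertible, since $\det C=\chi\prod_id_i$.

\begin{lemma}\label{lem:local}
The matrix $\Gamma=\Psi^TC\Psi$ has entries in $K(z)$, and $\Gamma^{-1}$ has entries in $K[z]$. At an endpoint $u$ of $v$, the Taylor coefficients of $\gamma$, $G_v^{-1}e_v$, $\cosh J_v$ and $\sinh J_v/\sqrt{\Delta_v}$ belong to $K$.
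\end{lemma}
\begin{proof}
The quadratic form $\psi^TC\psi-2(\ell_v\psi)^2$ does not involve $\psi_v$. So $\Gamma-2\gamma^T\gamma/\Delta_v$ is holomorphic on $D_v$. As $\Gamma$ vanishes at infinity, it is rational, with residues in $K$. Its inverse has no pole because $\Psi^{-1}$ is bounded near the segments.

The eigenvalues of $A_u$ are $0$ and $-\frac12$. Hence the first equation in \eqref{eq:gammaODE} determines the Taylor coefficients of $\gamma$ from $\gamma_u$ by linear algebra over $K$. Next,
$$G_v^{-1}e_v=\Psi^{-1}e_v/\sqrt{\Delta_v}=2\,\Gamma^{-1}\gamma^T/\Delta_v.$$
Finally $J_v=J_v(u)+\sqrt{\Delta_v}\,\phi$ near $u$, where $e^{J_v(u)}=\pm1$ and $\phi$ is holomorphic. By \eqref{eq:gammar} we have $\Delta_v\phi'+\frac12\Delta_v'\phi=\gamma r$, so the Taylor coefficients of $\phi$ belong to $K$. The claims on $\cosh J_v$ and $\sinh J_v$ follow.
\end{proof}

By Proposition~\ref{prop:planar}, the joint cumulant of $\Lambda_{v_1}(z_1),\ldots,\Lambda_{v_m}(z_m)$ can be written
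$$\sum_{g\geq0}\hbar^{2g+2m-2}\,W_{g,m}(z_1,\ldots,z_m)_{v_1,\ldots,v_m}.$$
We view $W_{g,m}$ as a tensor with $m$ indices in $V$. In the variable $z_j$, it has poles only at $c_{v_j}$ and is $O(z_j^{-2})$ at infinity. We set $\tW_{g,m}=W_{g,m}$ if $m\neq2$, and
$$\tW_{g,2}(z_1,z_2)=W_{g,2}(z_1,z_2)-C^{-1}\,[\hbar^{2g+2}]\,\omega(z_1-z_2).$$

\begin{lemma}\label{lem:shape}
Let $(g,m)\neq(0,1)$. On any compact set of points $z_j$ distinct from the $c_w$, the series $W_{g,m}$ converges for small $q$. Moreover,
$$\tW_{g,m}(z_1,\ldots,z_m)=\big(\Psi(z_1)\otimes\cdots\otimes\Psi(z_m)\big)\,R_{g,m}(z_1,\ldots,z_m),$$
where $R_{g,m}$ is a tensor of rational functions over $K$. Its poles occur only where some $z_j$ is an endpoint, or where $z_1=z_2$ in the case $m=2$.
\end{lemma}
\begin{proof}
We first derive a recursion. Fix $v,v_2,\ldots,v_m\in V$ and points $z_2,\ldots,z_m$ outside the closed discs. Let $\epsilon_2,\ldots,\epsilon_m$ be variables with $\epsilon_j^2=0$. We apply Lemma~\ref{lem:loop} with
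$$\varphi_w(z)=\exp\sum_{j:\,v_j=w}\epsilon_j\,\omega(z_j-z),$$
which multiplies the weights by $O=\exp\sum_j\epsilon_j\Lambda_{v_j}(z_j)$. Before summing over the other partitions, we multiply by $\exp(-\frac12\sum_{w\sim v}\Lambda_w(z))$. This factor does not involve $\theta_v$ and has no pole at $c_v$. We find that
$$(z-c_v)\big\langle Oe^{\ell_v\Lambda(z)}\big\rangle+\varphi_v(z)\,\frac{q_v\prod_{w\sim v}(z-c_w)}{z-c_v}\big\langle Oe^{-\ell_v\Lambda(z)}\big\rangle$$
has no pole at $c_v$. Divide by $\langle O\rangle\varphi_v^{1/2}$, multiply by $\prod_{w\sim v}(X_w/(z-c_w))^{1/2}$, and expand in cumulants. Since $W_{0,1}(z)_w=\log(X_w/(z-c_w))$ and $\ell_vC^{-1}=\frac12e_v^T$, it follows that
\begin{equation}\label{eq:evenodd}
e^{\mathsf E}\Big(S_v\cosh\mathsf O+\big(X_v-B_v/X_v\big)\sinh\mathsf O\Big)\quad\text{has no pole at }c_v.
\end{equation}
Here $\mathsf E$ and $\mathsf O$ are the sums, for $l$ even and $l$ odd respectively, of the terms
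\begin{equation}\label{eq:terms}
\frac{\hbar^{2g'+2l+2\#I-2}}{l!}\Big(\prod_{j\in I}\epsilon_j\Big)\ \ell_v^{\otimes l}\,W_{g',\,l+\#I}\big(z,\ldots,z,(z_j)_{j\in I}\big).
\end{equation}
They are indexed by $g'\geq0$, $l\geq1$ and $I\subseteq\{2,\ldots,m\}$, with $(g',l,I)\neq(0,1,\emptyset)$. The form $\ell_v$ acts on the first $l$ indices, the other indices are the $v_j$, and $W$ is replaced by $\tW$ when $l=1$.

We extract the coefficient of $\hbar^{2g+2m-2}\epsilon_2\cdots\epsilon_m$ in \eqref{eq:evenodd}. In each contributing product, the numbers $g'+l-1$ add up to $g$ and the sets $I$ partition $\{2,\ldots,m\}$. So every factor satisfies $2g'+l+\#I<2g+m$, with the single exception of $\ell_v\tW_{g,m}(z,z_2,\ldots,z_m)$, which occurs alone. We proceed by induction on $2g+m$.

\emph{Convergence.} Applying $\Pi_v$ for all $v$ gives a linear equation for $W_{g,m}$ as a function of its first variable. The inhomogeneous term converges by induction. The operator is
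$$\psi\mapsto\Big(\Pi_v\big((X_v-B_v/X_v)\,\ell_v\psi\big)\Big)_{v\in V},$$
acting on the vectors $\psi\in\prod_v\mH_v$ that are $O(z^{-2})$. It is analytic in $q$. At $q=0$ it multiplies $\psi_v$ by $z-c_v$, which is an isomorphism onto $\prod_v\mH_v$. It is thus invertible for small $q$. As $\delta$ can be chosen arbitrarily small, this proves the convergence.

\emph{Behavior on $D_v$.} Dividing by $2\sqrt{B_v}$, we obtain that
\begin{equation}\label{eq:recursion}
\sinh J_v\cdot\ell_v\tW_{g,m}(z,z_2,\ldots,z_m)+\Theta_v(z)\quad\text{is holomorphic on }D_v.
\end{equation}
Here $\Theta_v$ is a linear combination of products of earlier terms \eqref{eq:terms}. Each product is multiplied by $\cosh J_v$ if the sum of its values of $l$ is even, and by $\sinh J_v$ if this sum is odd.

Call a tensor \emph{admissible} in the variables $(z_j)_{j\in I}$ if it equals $\bigotimes_{j\in I}\Psi(z_j)$ applied to a tensor of rational functions over $K$ with poles only at the endpoints. Recall that $\ell_v\Psi=\gamma/\sqrt{\Delta_v}$. By induction and Lemma~\ref{lem:local}, each earlier term \eqref{eq:terms} is $\Delta_v^{-l/2}$ times a meromorphic function of $z\in D_v$. This function has poles only at the endpoints, and its Laurent coefficients there are admissible.

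The terms with $l=2$ and $I=\emptyset$ need a separate check, because $R_{g',2}$ has a pole on the diagonal. The difference $W_{g',2}-\tW_{g',2}$ is a constant times a negative power of $z_1-z_2$. So $\ell_v^{\otimes2}W_{g',2}(z,z)$ is the constant term of the expansion, in powers of $z'-z$, of
$$\frac{\gamma(z)\,R_{g',2}(z,z')\,\gamma(z')^T}{\Delta_v(z)}\,\Big(\frac{\Delta_v(z)}{\Delta_v(z')}\Big)^{1/2}.$$
This constant term has the required form.

The square roots in $\Theta_v$ therefore occur in pairs. So $\Theta_v$ is meromorphic on $D_v$, with poles only at the endpoints and admissible Laurent coefficients.

\emph{Conclusion.} Let $U(z)=\Psi(z)^{-1}\tW_{g,m}(z,z_2,\ldots,z_m)$, where the matrix acts on the first index. The components of $\tW_{g,m}$ with first index $w\neq v$ are holomorphic on $D_v$, and $\sqrt{\Delta_v}/\sinh J_v$ is holomorphic there. By \eqref{eq:recursion}, $U$ extends meromorphically to $D_v$, with the same polar parts as
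$$-G_v^{-1}e_v\;\frac{\sqrt{\Delta_v}}{\sinh J_v}\;\Theta_v.$$
These have admissible coefficients by Lemma~\ref{lem:local}. If $m=2$, there is one more pole at $z=z_2$. Its polar part is that of a constant times $(z-z_2)^{-2g-2}\,\Psi(z)^{-1}C^{-1}$. Since $\Psi^{-1}C^{-1}=\Gamma^{-1}\Psi^T$ and $\partial_z\Psi=\Psi\mA$, its coefficients are admissible too. Finally $U(z)=O(1/z)$ at infinity, so $U$ is the sum of its polar parts. This is the claimed form, which extends to all values of the variables by analytic continuation.
\end{proof}

We have $\Lambda_0(z)=-\hbar^2|\theta_0|\,z^{-2}+O(z^{-3})$. By Proposition~\ref{prop:tree}, $-tF_g'$ is therefore the coefficient of $z^{-2}$ in $W_{g,1}(z)_0$. Since $\Psi=\mathrm{Id}/z+O(z^{-2})$ and $R_{g,1}=O(1/z)$, it is also the coefficient of $z^{-1}$ in $R_{g,1}(z)_0$, which belongs to $K$. This proves Theorem~\ref{thm:genus}.\hfill$\square$

\section{Interpretation in terms of maps}\label{sec:maps}
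A \emph{map} is a connected graph, with loops and multiple edges allowed, cellularly embedded in a closed oriented surface and considered up to orientation-preserving homeomorphism. It is \emph{rooted} if one half-edge is distinguished. Maps of genus $g$ with labeled half-edges correspond to the transitive factorizations $(\pi_1,\pi_2,\pi_3)$ of genus $g$ in which $\pi_2$ is a fixed-point-free involution \cite{LZ}. The cycles of $\pi_1$ and $\pi_3$ are the vertices and the faces. So when $P_2=x^2$, the series $tF_g'$ counts rooted maps by half-edges.

A set $S$ of positive integers is eventually periodic exactly when $\sum_{j\in S}x^j$ is rational. We call the degree of this rational function the \emph{degree} of $S$. The subsets of $\{1,\ldots,d\}$, the set $\{d,d+1,\ldots\}$, and the unions of residue classes modulo $d$ all have degree at most $d$.

\begin{corollary}\label{cor:maps}
Let $S$ and $S'$ be nonempty eventually periodic sets, of degrees $d$ and $d'$. For every $g$, the generating function of the rooted maps of genus $g$ with vertex degrees in $S$ and face degrees in $S'$ is D-algebraic. It is algebraic if $\frac1d+\frac1{d'}>\frac12$.
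\end{corollary}

For example, the following classes of rooted maps have algebraic generating functions in every genus:
\begin{compactitem}
\item maps whose vertex degrees are all odd and whose face degrees lie in a given finite set (type $D$);
\item quadrangulations whose vertex degrees are not divisible by $3$ (type $E_7$);
\item maps whose vertices have degree at least $3$ and whose faces have degree at least $5$ (type $E_8$);
\item triangulations of minimum degree at least $5$ (type $E_8$).
\end{compactitem}
In the last example the bounds $3$, $4$ and $5$ studied in \cite{Be} give the diagrams $E_6$, $E_7$ and $E_8$. The first part of the corollary covers triangulations of maximum degree at most $7$, triangulations whose degrees are all $5$ or $7$, and every other class defined by finite sets of vertex and face degrees.

\section{Concluding remarks: individual weights and connection coefficients}\label{sec:conclusion}
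Theorem~\ref{thm:main}(iii) shows that the condition $\chi>0$ cannot be weakened for a whole family of weights. It does not decide the nature of each individual series with $\chi\leq0$, and some of these are trivially algebraic: there is no planar triangulation whose degrees all equal $7$. We do not know whether the series of planar triangulations of maximum degree at most $7$ is D-finite.

For weights of the form \eqref{eq:colored}, the system \eqref{eq:planar} computes $F_0$ to any order. Taking $d_i\geq n$, it determines the number of transitive factorizations of genus $0$ and size $n$ with any prescribed cycle types. For polynomial weights, however, our differential equation comes from Lemma~\ref{lem:generic} and is not written down explicitly. Our analysis is also local near $t=0$, so it does not give the asymptotic behavior of these connection coefficients. For that, one would have to follow the system \eqref{eq:u}--\eqref{eq:rho} up to its first singularity.

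\end{document}
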